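# Sharp conditions for the strong law of large numbers in stochastic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sum of stabilizing contributions, possibly measure-valued, from $n$ independent marked points in $\mathbb R^d$ with an arbitrary common density. A weak law of large numbers is known to hold if the contributions have bounded $p$th moments for some $p>1$. We show that the strong law can fail even when moments of all orders are bounded, and we give a necessary and sufficient condition for it. Suppose next that the probability content of the ball of stabilization, multiplied by $n$, has tail $O(v^{-q})$. We prove that $p$th moments then guarantee the strong law if and only if $p>1+\max(1,1/q)$. We also find the exact threshold for homogeneous functionals, which tends to $1$ as $q\to\infty$. Applications concern nearest neighbour entropy estimators and Voronoi set estimation.

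## 1. Introduction

Let $\mathcal X_n=\{X_1,\dots,X_n\}$ be a sample from a density $\kappa$ on $\mathbb R^d$. Lengths of proximity graphs, volumes of unions of Voronoi cells and several entropy estimators are averages of the form

$$n^{-1}\sum_{i=1}^n \xi(n^{1/d}X_i;n^{1/d}\mathcal X_n),\tag{1.1}$$

where $\xi$ *stabilizes*: its value at a point is settled by the configuration within a finite random distance. Penrose and Yukich [13] proved that (1.1) converges in $L^1$ when the summands have bounded $p$th moments for some $p>1$. Penrose [12] extended this to marked points and to measure-valued functionals that need not be translation invariant. He also obtained almost sure convergence, provided that the change $\Delta_n$ in the sum caused by one extra point (the *add one cost*) satisfies

$$\|\Delta_n\|_\infty=O(n^\beta),\qquad \|\Delta_n\|_{p'}=O(1),\qquad \beta\ge1,\quad p'>2(\beta+1).\tag{1.2}$$

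Other strong laws concern particular classes of functionals. These include weighted Euclidean graphs [10], nearest neighbour statistics [4, 14], the Kozachenko–Leonenko estimator for densities of bounded support [2], and certain statistics on manifolds [15]. For stationary input in growing windows, Fenzl [5] proves strong laws with rates, assuming that the contributions and the radius of stabilization have moments of all orders.

We determine what must be added to the hypotheses of the weak law, in the setting of [12], to obtain the strong law.

*1. A criterion.* For non-negative contributions, downward deviations are always exponentially unlikely. The strong law holds exactly when the empirical distributions of the contributions are almost surely uniformly integrable.

*2. Moments against stabilization.* If the content of the ball of stabilization has tail $O(v^{-q})$, then $p>1+\max(1,1/q)$ suffices. Nothing is assumed about $\kappa$ or about the add one cost. This is our main result.

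*3. Homogeneous functionals.* For these, $1/p+1/q<1$ also suffices. So a homogeneous functional of finitely many nearest neighbours obeys the strong law under the very hypotheses of the weak law.

*4. Add one costs.* Condition (1.2) can be replaced by $\|\Delta_n\|_{p'}=O(1)$ for some $p'>2$.

*5. Optimality.* Each threshold is exact, in every dimension and for every $q$: there are counterexamples at the critical exponent itself.

The results are stated in Section 2. Section 3 contains the main estimate, and Section 4 deduces the positive results from it. The counterexamples are in Section 5 and the applications in Section 6.

## 2. Notation and general results

We use the framework of [12]. Let $\mathbf X_i=(X_i,T_i)$, $i\ge1$, be independent with law $\kappa\times\mu_{\mathcal M}$, where $\mu_{\mathcal M}$ is a probability measure on a mark space $\mathcal M$, and put $\mathcal X_n=\{\mathbf X_1,\dots,\mathbf X_n\}$. The symbol $\kappa$ denotes both the density and its measure, and $T$ is an independent mark. Translations and dilations leave marks unchanged. Let $B_r(x)$ be the closed ball, with $B_\infty(x)=\mathbb R^d$, and write $B^*_r(x)=B_r(x)\times\mathcal M$. Positive constants $c,C$ may change from line to line.

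For finite $\mathcal X\subset\mathbb R^d\times\mathcal M$ and $\mathbf x=(x,t)\in\mathcal X$, let $\xi(\mathbf x;\mathcal X,\cdot)$ be a $\sigma$-finite measure on $\mathbb R^d$. If $\mathbf x\notin\mathcal X$, it is first added to $\mathcal X$. Fix open sets $\Omega_\lambda$, non-decreasing in $\lambda$, with union $\Omega_\infty$, and a Borel set $\Omega\supseteq\Omega_\infty$. Define

$$\xi_\lambda(\mathbf x;\mathcal X,A)=\xi\big(\mathbf x;\,x+\lambda^{1/d}(-x+\mathcal X),\,x+\lambda^{1/d}(-x+A)\big)\mathbf 1_{\Omega_\lambda}(x).$$

Fix a sequence with $\lambda(n)/n\to1$, and set

$$\nu_n=\sum_{i=1}^n\xi_{\lambda(n)}(\mathbf X_i;\mathcal X_n),\qquad W_{n,i}=\xi_{\lambda(n)}(\mathbf X_i;\mathcal X_n,\Omega).$$

We assume that the masses $W_{n,i}$ are almost surely finite.

For locally finite $\mathcal X$, the *radius of stabilization* $R(\mathbf x;\mathcal X)$ is the least integer $r\ge0$ such that the measure $\xi(\mathbf x;x+((\mathcal X\cap B_r^*(0))\cup\mathcal Y))$ is the same for all finite $\mathcal Y$ disjoint from $B^*_r(0)$. If $R$ is finite, let $\xi_\infty(\mathbf x;\mathcal X)$ be the total mass of this measure. As in [12], $\xi$ and $R$ are taken to be measurable. Let $\mathcal H_a$ be a homogeneous marked Poisson process of intensity $a$. Our standing assumption is

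$$R((x,T);\mathcal H_{\kappa(x)})<\infty\ \text{ a.s., for $\kappa$-almost all }x\in\Omega_\infty.\tag{2.1}$$

Let $f$ be a bounded Borel function on $\Omega$, extended by zero. Call $f$ *admissible* if at least one of the following holds:

- A1: $\xi(\mathbf x;\mathcal X)$ is always a point mass at $x$.
- A2: the measures $\xi(\mathbf x;\mathcal X)$ have uniformly bounded Lebesgue densities.
- A3: $f$ is almost everywhere continuous on $\Omega$.

In particular, $f=1$ is admissible. Write $\langle f,\nu\rangle=\int f\,d\nu$ and put

$$I(f)=\int_{\Omega_\infty}f(x)\,\mathbb E\,\xi_\infty((x,T);\mathcal H_{\kappa(x)})\,\kappa(x)\,dx,$$

$$G_n(f)=\sum_{i=1}^n\big|\langle f,\xi_{\lambda(n)}(\mathbf X_i;\mathcal X_n)\rangle-f(X_i)W_{n,i}\big|,$$

$$\mathrm{Err}_n(f)=|n^{-1}\langle f,\nu_n\rangle-I(f)|+n^{-1}G_n(f).$$

We shall use the following weak law.

**Theorem A** ([12], Theorem 2.1). *Suppose that (2.1) holds and that*

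$$\limsup_{n\to\infty}\mathbb E W_{n,1}^p<\infty\quad\text{for some }p>1.\tag{2.2}$$

*Then $I(1)<\infty$, and $\mathbb E\,\mathrm{Err}_n(f)\to0$ for every admissible $f$.*

We say that *the strong law holds* if $\mathrm{Err}_n(f)\to0$ almost surely for every admissible $f$. A sequence converges *completely* if, for each $\varepsilon>0$, the probabilities of an error exceeding $\varepsilon$ are summable. Define

$$Z_n=n^{-1}\nu_n(\Omega)-I(1),\qquad U_n(L)=n^{-1}\sum_{i=1}^nW_{n,i}\mathbf 1\{W_{n,i}>L\}.$$

**Theorem 2.1.** *Suppose that (2.1) holds and $I(1)<\infty$. Let $f$ be admissible with $|f|\le1$, and let $\varepsilon,L>0$. There are $c,L'>0$ such that for large $n$, with probability at least $1-e^{-cn}$,*

$$\mathrm{Err}_n(f)\le\varepsilon+3\min\{U_n(L),Z_n\},\qquad U_n(L')\le Z_n+\varepsilon,\tag{2.3}$$

*and, if $f\ge0$, also $n^{-1}\langle f,\nu_n\rangle\ge I(f)-\varepsilon$. Consequently, the following are equivalent:*

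(a) *the strong law holds;*

(b) $\limsup_n Z_n\le0$ *almost surely;*

(c) $\lim_{L\to\infty}\limsup_nU_n(L)=0$ *almost surely.*

Since (c) passes from larger contributions to smaller ones, quantitative stabilization is needed only for an upper bound on $\xi$.

**Definition 2.1.** A *local majorant* is a sequence of pairs of measurable functions $w_n(\mathbf x;\mathcal X)\in[0,\infty)$ and $S_n(\mathbf x;\mathcal X)\in[0,\infty]$ with two properties.

- For large $n$, almost surely $W_{n,i}\le w_{n,i}:=w_n(\mathbf X_i;\mathcal X_n)$.
- If $S_n(\mathbf x;\mathcal X)\le r$ and $\mathcal X'$ agrees with $\mathcal X$ on $B_r^*(x)$, then replacing $\mathcal X$ by $\mathcal X'$ changes neither $w_n$ nor $S_n$.

The majorant is *blockwise constant* if $(w_n,S_n)$ depends on $n$ only through $\lfloor\log_2n\rfloor$.

Put $S_{n,i}=S_n(\mathbf X_i;\mathcal X_n)$ and $V_{n,i}=n\kappa(B_{S_{n,i}}(X_i))$. We consider the following conditions, to hold for all large $n$:

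$$\mathbb E w_{n,1}^p\le C,\tag{$M_p$}$$

$$P[V_{n,1}>v\mid X_1]\le Cv^{-q}\quad\text{a.s., for all }v\ge1.\tag{$T_q$}$$

The two critical exponents are

$$p_c(q)=1+\max(1,1/q),\qquad p_h(q)=\begin{cases}1+1/q,&0<q\le1,\\ 2,&1\le q\le2,\\ q/(q-1),&q\ge2.\end{cases}$$

**Theorem 2.2.** *Suppose that (2.1) holds and that some local majorant satisfies $(M_p)$ and $(T_q)$, where $p>1$ and $q>0$.*

(i) *For admissible $f$, $\varepsilon>0$ and $0<\theta<\min(1,q)$,*
$$P[\mathrm{Err}_n(f)>\varepsilon]=O(n^{-\theta(p-1)}).$$
*In particular, if $p>p_c(q)$, the strong law holds with complete convergence.*

(ii) *If the majorant is blockwise constant and $p>p_h(q)$, the strong law holds.*

Let $\Delta_n(f)$ and $\Delta_n'(f)$ be the changes in $\langle f,\nu_n\rangle$ and $G_n(f)$ when $\mathbf X_n$ is removed and $\lambda(n)$ is kept fixed. The next result contains Theorem 2.2 of [12].

**Theorem 2.3.** *Suppose that (2.1) and (2.2) hold, that $f$ is admissible and that $p'>2$. If $\|\Delta_n(f)\|_{p'}=O(1)$, then $n^{-1}\langle f,\nu_n\rangle\to I(f)$ completely. If $\|\Delta'_n(f)\|_{p'}=O(1)$, then $n^{-1}G_n(f)\to0$ completely. If $\|\Delta_n(1)\|_{p'}=O(1)$, the strong law holds with complete convergence.*

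Call $\xi$ *homogeneous* (of order $\tau$) if $\xi(y+a\mathbf x;y+a\mathcal X,y+aA)=a^\tau\xi(\mathbf x;\mathcal X,A)$ for all $y\in\mathbb R^d$ and $a>0$.

**Theorem 2.4.** *Let $d\ge1$, $q>0$, $\lambda(n)=n$ and $\Omega_\lambda=\Omega=\mathbb R^d$. For each of the following properties, there are a bounded density $\kappa$ and a translation-invariant $\xi$ that have the property, satisfy A1, (2.1) and (2.2), and yet give $\limsup_nZ_n>0$ almost surely.*

(i) *A local majorant with $w_{n,i}=W_{n,i}$ satisfies $(T_q)$ and $(M_p)$ with $p=p_c(q)$.*

(ii) *$\xi$ is homogeneous, and a local majorant with $w_{n,i}=W_{n,i}$, not depending on $n$, satisfies $(T_q)$ and $(M_p)$ with $p=p_h(q)$.*

(iii) *$\sup_n\mathbb EW_{n,1}^p<\infty$ for every $p<\infty$.*

(iv) $\|\Delta_n(1)\|_2=O(1)$.

***Remarks.*** *Radii of stabilization.* One may always take $w_n=\xi_{\lambda(n)}(\cdot\,;\cdot\,,\Omega)$ and
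$$S_n(\mathbf x;\mathcal X)=\lambda(n)^{-1/d}R(\mathbf x;\lambda(n)^{1/d}(-x+\mathcal X)).$$
If $\kappa$ is bounded, a tail bound $O(r^{-dq})$ for this $R$ in the sample, uniform in $x$ and $n$, gives $(T_q)$.

*Nearest neighbours.* Suppose that $S_n$ is the distance to the $K$th nearest neighbour, or $\infty$ if there is none. Here $K$ may depend on the configuration. Then, for every density $\kappa$ and $n\ge2$,

$$P[V_{n,1}>v\mid X_1]\le P[K>v/4\mid X_1]+e^{-v/16}.\tag{2.4}$$

Indeed, $V_{n,1}>v$ implies that $v<n$ and that the ball of $\kappa$-measure $v/n$ about $X_1$ holds fewer than $K$ other points. The number of such points is binomial with mean at least $v/2$. For fixed $K$, therefore, $(T_q)$ holds for every $q$.

*Homogeneity.* If $\xi$ is homogeneous and $\Omega_\lambda$ is constant, then $W_{n,i}=\lambda(n)^{\tau/d}w(\mathbf X_i;\mathcal X_n)$ for a single function $w$. If $w$ is determined within a radius $S$ as in Definition 2.1, then $(C2^{\tau\lfloor\log_2n\rfloor/d}w,\,S)$ is a blockwise constant majorant comparable to $W_{n,i}$. When $(T_q)$ holds for every $q$, the weak-law condition (2.2) thus gives the strong law.

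*The exponents.* The value $2$ corresponds to the Hsu–Robbins theorem [8] for independent summands. The value $1+1/q$ arises because, when $q<1$, about $n^{1-q}$ points may see the whole sample and respond to one rare event.

## 3. Counting points with large contributions

A family of events holds *with overwhelming probability* (w.o.p.) if the probability of failure is $o(n^{-A})$ for every $A$. The aim of this section is the following estimate. Put $b=\max(1-q,0)$.

**Proposition 3.1.** *Suppose that $(M_p)$ and $(T_q)$ hold, and let $\eta>0$. There is a constant $C$ such that w.o.p.*

$$\operatorname{card}\{i\le n:w_{n,i}>t\}\le Cnt^{-p}+n^{b+\eta}\qquad\text{for all }t\in\{1,2,4,\dots\}\cap[1,n].$$

The proof is an induction on scales, showing that points with large $V_{n,i}$ cannot form large clusters.

For $0<v<n$, let $\rho_v(x)$ be the largest $r$ with $\kappa(B_r(x))\le v/n$, and put $D_v(x)=B_{\rho_v(x)}(x)$. Then $\kappa(D_v(x))=v/n$, and $\rho_v$ is $1$-Lipschitz. Also, $V_{n,i}\le v$ if and only if $S_{n,i}\le\rho_v(X_i)$. Define

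$$\Gamma_v(x)=\{y:\rho_v(y)\ge\rho_v(x),\ D_v(y)\cap D_v(x)\ne\varnothing\}.$$

If $D_v(x)$ meets $D_v(y)$, then $y\in\Gamma_v(x)$ or $x\in\Gamma_v(y)$. Our first lemma is a variant of Stone's cone argument [16].

**Lemma 3.1.** *There is a constant $\gamma=\gamma(d)$ such that $\kappa(\Gamma_v(x))\le\gamma v/n$ for all $x$ and $v$.*

**Proof.** Put $\rho=\rho_v(x)$. Partition $B_{3\rho}(x)$ into Borel pieces of diameter at most $\rho$. Partition its complement by cones with apex $x$, within each of which any two directions make an angle of at most $\pi/6$. This can be done with $\gamma(d)$ pieces in all.

Suppose that $y\in\Gamma_v(x)$, and that $z$ lies in the same piece with $|z-x|\le|y-x|$. We claim that $z\in D_v(y)$. For the pieces of $B_{3\rho}(x)$, this holds because $\rho\le\rho_v(y)$. Otherwise, with $\ell=|y-x|\ge\ell'=|z-x|>3\rho$,

$$|y-z|^2\le \ell^2+\ell'^2-\sqrt3\,\ell\ell'\le \ell^2-(\sqrt3-1)\ell\ell'\le(\ell-\rho)^2\le\rho_v(y)^2.$$

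Letting $|y-x|$ increase to its supremum shows that each piece meets $\Gamma_v(x)$ in a set of $\kappa$-measure at most $v/n$. □

Call a measurable $\{0,1\}$-valued function $a(\mathbf x;\mathcal X)$ *$v$-local* if it depends only on $\mathbf x$ and on the points of $\mathcal X$ located in $D_v(x)$. For such a function, put

$$\bar a(x)=\mathbb E\,a((x,T);\mathcal X_{n-1}),\qquad \mathcal A=\{i\le n:a(\mathbf X_i;\mathcal X_n)=1\},$$

$$m=\max_{k\le n}\operatorname{card}\{i\in\mathcal A:X_i\in\Gamma_v(X_k)\}.$$

Set $s=\lceil(\log n)^2\rceil$. The next lemma bounds an upper tail by counting families of disjoint witnesses, an idea familiar from probabilistic combinatorics [3, 9].

**Lemma 3.2.** *Fix $h\in(0,1/2]$. Let $n^h\le v\le n^{1-h}$, and let $a$ be $v$-local. Let $F\subseteq\mathbb R^d\times\mathbb R^d$ be a Borel set whose sections $F(y)$ satisfy $n\int_{F(y)}\bar a\,d\kappa\le u$ for all $y$, where $u>0$. Then w.o.p.*

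$$\max_{k\le n}\operatorname{card}\{i\in\mathcal A:X_i\in F(X_k)\}\le C(u+s^2m).$$

*The constant $C$ is absolute, and the probability bound is uniform in $v,a,F,u$.*

**Proof.** By exchangeability and a union bound, it suffices to treat $k=n$. Let $\mathcal A'=\{i\in\mathcal A:X_i\in F(X_n)\}$ and $M=\operatorname{card}\mathcal A'$.

Call $i$ *regular* if the number of other sample points in $D_v(X_i)$ lies within $\sqrt n$ of $v$. By Bernstein's inequality, all indices are regular except on an event of probability at most $2n\exp(-cn^h)$. Let $Y$ be the number of ordered $s$-tuples of regular indices in $\mathcal A'$ whose balls $D_v(X_i)$ are pairwise disjoint and do not contain $X_n$.

We first bound $\mathbb EY$. Condition on $X_n=y$ and on $X_l=x_l$ for $l\le s$, where the balls $D_v(x_l)$ are disjoint and avoid $y$. Write $\pi_z(k)=e^{-z}z^k/k!$. The probability that these balls receive $k_1,\dots,k_s$ of the remaining points is

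$$\frac{\pi_{n-sv}(n-s-1-\sum_lk_l)}{\pi_n(n-s-1)}\prod_{l=1}^s\pi_v(k_l)\le C\sqrt n\prod_{l=1}^s\pi_v(k_l).$$

Here we used Stirling's formula, which gives $\pi_z(k)\asymp z^{-1/2}$ when $|k-z|\le3\sqrt z$ and $z$ is large. The same estimate gives an absolute constant $C_1$ such that, for large $n$ and $|k-v|\le\sqrt n$,

$$P[\mathrm{Bin}(n-1,v/n)=k]=\pi_v(k)\frac{\pi_{n-v}(n-1-k)}{\pi_n(n-1)}\ge\frac{\pi_v(k)}{C_1}.$$

Given the counts, the marked configurations in the $s$ balls are independent. Each has the same conditional law as it has in the definition of $\bar a(x_l)$. So the conditional probability that $1,\dots,s$ are all regular and in $\mathcal A$ is at most $C\sqrt n\prod_lC_1\bar a(x_l)$. Integrating over $x_l\in F(y)$ and summing over tuples, we get

$$\mathbb EY\le C\sqrt n\,(C_1u)^s.\tag{3.1}$$

Now suppose that all indices are regular and $M>4s^2m$. Choose $s+1$ elements of $\mathcal A'$ independently and uniformly. The balls of two given choices meet with probability at most $2m/M$. Hence all $s+1$ balls are disjoint with probability at least $1-s(s+1)m/M\ge1/2$.

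In a tuple of disjoint balls, at most one contains $X_n$. Delete that one, or delete the last if none does. Each resulting $s$-tuple arises at most $(s+1)M$ times, so

$$Y\ge \frac{M^s}{2(s+1)}.$$

By (3.1) and Markov's inequality, the probability that all indices are regular and $M>\max(4s^2m,\,eC_1u)$ is at most $C(s+1)\sqrt n\,e^{-s}$. □

**Proof of Proposition 3.1.** Choose $J\in\mathbb N$ so that $h=1/(J+1)<\eta$, and put $v_j=n^{jh}$ for $1\le j\le J$. Let $\mathcal A_0=\{1,\dots,n\}$, and for $1\le j\le J$ define

$$\mathcal A_j=\{i:V_{n,i}>v_j\},\qquad m_j=\max_{k\le n}\operatorname{card}\{i\in\mathcal A_{j-1}:X_i\in\Gamma_{v_j}(X_k)\}.$$

The sets $\mathcal A_j$ decrease. By Definition 2.1, membership of $\mathcal A_j$ is $v_j$-local. All the bounds below hold w.o.p.

Lemma 3.1 and Chernoff's bound give $m_1\le Cn^h$. For $2\le j\le J$, apply Lemma 3.2 to $\mathcal A_{j-1}$, with $v=v_{j-1}$ and $F(y)=\Gamma_{v_j}(y)$. The quantity $m$ is then at most $m_{j-1}$. By $(T_q)$ and Lemma 3.1, we may take
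$$u=Cv_jv_{j-1}^{-q}=Cn^hv_{j-1}^{1-q}\le Cn^{b+h}.$$
Hence $m_j\le C(n^{b+h}+s^2m_{j-1})$, and so

$$m_j\le Cs^{2(j-1)}n^{b+h},\qquad1\le j\le J.$$

Next, apply the lemma to $\mathcal A_J$, with $v=v_J$ and $F(y)=\mathbb R^d$. This gives

$$\operatorname{card}\mathcal A_J\le C(nv_J^{-q}+s^2m_J)\le Cs^{2J}n^{b+h}.$$

Finally, for $1\le j\le J$, membership of $\{i\in\mathcal A_{j-1}\setminus\mathcal A_j:w_{n,i}>t\}$ is $v_j$-local, and the corresponding $m$ is at most $m_j$. By $(M_p)$ and Lemma 3.2 with $F(y)=\mathbb R^d$, this set has at most $C(nt^{-p}+s^2m_j)$ elements. Sum over $j$, add $\operatorname{card}\mathcal A_J$, and take a union bound over the $O(\log n)$ values of $t$. Since $Cs^{2J}n^h\le n^\eta$ for large $n$, the result follows. □

## 4. Proof of the general strong laws

The first proof approximates $\xi$ from below by bounded local functionals. Such approximations are also used for lower large deviations with Poisson input; see [7].

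**Proof of Theorem 2.1.** For $r\in\mathbb N$, let $g_r(\mathbf x;\mathcal X)$ be the indicator that

$$R(\mathbf x;-x+\mathcal X)\le r,\qquad\operatorname{card}(\mathcal X\cap B_r^*(x))\le r^{d+1},\qquad\xi(\mathbf x;\mathcal X,\mathbb R^d)\le r.$$

Both $g_r$ and $g_r\xi$ are determined by $\mathbf x$ and $\mathcal X\cap B_r^*(x)$. Write $\nu_n^r$, $G_n^r$ and $I^r$ for the quantities associated with $g_r\xi$. Let $g_{r,i}$ be the value of $g_r$ at $\mathbf X_i$ in the rescaled sample, and put
$$N_n^r=\sum_{i=1}^n(1-g_{r,i})\mathbf 1_{\Omega_{\lambda(n)}}(X_i).$$

Theorem A applies to $g_r\xi$ and to $(1-g_r)\delta_x$. Thus the expectations of

$$n^{-1}\langle f,\nu_n^r\rangle,\qquad n^{-1}\nu_n^r(\Omega),\qquad n^{-1}G_n^r(f),\qquad n^{-1}N_n^r\tag{4.1}$$

tend to $I^r(f)$, $I^r(1)$, $0$ and a constant $\beta_r$, respectively. For $\kappa$-almost all $x\in\Omega_\infty$, almost surely $g_r((x,T);x+\mathcal H_{\kappa(x)})=1$ for all large $r$. By dominated convergence, $I^r(1)\to I(1)$ and $\beta_r\to0$ as $r\to\infty$. Put $\delta=\varepsilon/9$, and fix $r$ with $I(1)-I^r(1)\le\delta$ and $L\beta_r\le\delta$.

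Suppose that one marked sample point is changed. The term of another point $X_i$ in (4.1) can change only if $X_i$ is within $\lambda(n)^{-1/d}r$ of the old or new location, and $g_{r,i}=1$ before or after the change. A set of diameter at most $\lambda(n)^{-1/d}r$ contains at most $r^{d+1}$ points with $g_{r,i}=1$. So at most $C(d,r)$ terms change, and each is bounded by $2r/n$. By the bounded differences inequality [11], outside an event of probability $e^{-cn}$, all four quantities in (4.1) are within $\delta/\max(1,L)$ of their limits.

Work outside that event, and put $\Lambda_n=n^{-1}\sum_i(1-g_{r,i})W_{n,i}$. Then

$$\mathrm{Err}_n(f)\le3\delta+3\Lambda_n,$$

$$\Lambda_n\le U_n(L)+LN_n^r/n\le U_n(L)+2\delta,$$

$$U_n(r)\le\Lambda_n=Z_n+I(1)-n^{-1}\nu^r_n(\Omega)\le Z_n+2\delta.$$

These give (2.3) with $L'=r$. If $f\ge0$, then $n^{-1}\langle f,\nu_n\rangle\ge n^{-1}\langle f,\nu_n^r\rangle\ge I(f)-2\delta$.

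Taking $f=1$ shows that (a) implies (b). By the Borel–Cantelli lemma, the second inequality in (2.3) shows that (b) implies (c), and the first shows that (c) implies (a). □

**Proof of Theorem 2.2.** By Theorem A, $I(1)<\infty$. Let $0<\theta<\min(1,q)=1-b$, and apply Proposition 3.1 with $\eta<1-b-\theta$. If $L\ge1$ is a power of $2$, then w.o.p.

$$\frac1n\sum_{i=1}^nw_{n,i}\mathbf 1\{L<w_{n,i}\le n^\theta\}\le\frac1n\sum_{L\le2^l\le n^\theta}2^{l+1}\big(Cn2^{-lp}+n^{b+\eta}\big)\le CL^{1-p}+o(1),\tag{4.2}$$

where $C$ does not depend on $L$. By $(M_p)$,

$$\mathbb E\Big[\frac1n\sum_{i=1}^nw_{n,i}\mathbf 1\{w_{n,i}>n^\theta\}\Big]\le Cn^{-\theta(p-1)}.$$

For any $\varepsilon>0$, Markov's inequality now gives $P[U_n(L)>\varepsilon]=O(n^{-\theta(p-1)})$ once $L$ is large enough. Together with (2.3), this proves the bound in (i). If $p>p_c(q)$, we can choose $\theta$ with $\theta(p-1)>1$.

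For (ii), only $q>2$ needs attention, since otherwise $p_h(q)=p_c(q)$. As $p>1+1/(q-1)$, there are $\sigma,\theta\in(0,1)$ with

$$\sigma(q-1)>1,\qquad\theta p>1+\sigma.$$

Let $N$ be a large power of $2$, and put $v=N^\sigma$. For $i<2N$, let $B^{(i)}$ be the largest closed ball about $X_i$ of $\kappa$-measure $v/N$. For $\max(i,N)\le n<2N$, let $A_{n,i}$ be the event that $w_{n,i}>N^\theta$ or $S_{n,i}$ exceeds the radius of $B^{(i)}$. Then
$$P[A_{n,i}]\le C(N^{-\theta p}+v^{-q}).$$

The indicator of $A_{n,i}$ is a function of $\mathbf X_i$ and the points of $\mathcal X_n$ in $B^{(i)}$, and it is the same function throughout the block. Consider the last $n$ in the block for which $A_{n,i}$ occurs, if there is one. Either $n=2N-1$ or $X_{n+1}\in B^{(i)}$. Given $\mathbf X_1,\dots,\mathbf X_n$, the event $X_{n+1}\in B^{(i)}$ has probability $v/N$. Therefore

$$P\Big[\bigcup_{n,i}A_{n,i}\Big]\le CN(1+v)(N^{-\theta p}+v^{-q})\le C\big(N^{1+\sigma-\theta p}+N^{1-\sigma(q-1)}\big).$$

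This is summable over powers of $2$. Hence, almost surely, $\max_iw_{n,i}\le n^\theta$ for all large $n$. By (4.2), $\limsup_nU_n(L)\le CL^{1-p}$ almost surely, which gives condition (c) of Theorem 2.1. □

**Proof of Theorem 2.3.** This is the usual martingale argument, with a moment inequality in place of the exponential inequality used in [12]; compare [2]. Let $F_n$ be $\langle f,\nu_n\rangle$ or $G_n(f)$. Resampling $\mathbf X_i$ changes $F_n$ by the difference of two variables, each distributed as the relevant add one cost. So the differences of the Doob martingale of $F_n$ are uniformly bounded in $L^{p'}$.

The inequalities of Burkholder [1] and Minkowski give $\|F_n-\mathbb EF_n\|_{p'}=O(\sqrt n)$. Thus $P[|F_n-\mathbb EF_n|>\varepsilon n]=O(n^{-p'/2})$, which is summable, and Theorem A identifies the limit of $n^{-1}\mathbb EF_n$. When $f=1$, we get $Z_n\to0$ completely, and (2.3) gives the last assertion. □

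## 5. Counterexamples

Here we prove Theorem 2.4. In each example, $\xi(\mathbf x;\mathcal X)$ is a point mass at $x$, and we specify only its size. Ties between distances have probability zero and are broken lexicographically.

By (2.3), it is enough to show that almost surely

$$\lim_{L\to\infty}\limsup_{n\to\infty}U_n(L)>0.\tag{5.1}$$

This event is unaffected by finite permutations of the $\mathbf X_i$. By the Hewitt–Savage law, it even suffices to show that it has positive probability.

### 5.1. Many points responding to one event

This example proves (i) and (ii) for $q\le1$, and also (iii). The density is arbitrary. For (i) and (ii), let $\delta_m=m^{-q}$. For (iii), let $\delta_m=1/\log(em)$. In both cases, $\delta_m\ge1/m$ and $\delta_{2m}\ge\delta_m/2$.

A mark is an independent pair $(K,H)$, where $K\in\mathbb N$ satisfies $P[K\ge m]=\delta_m$ and $H$ is uniform on $[0,1)$. In a configuration of $m$ points, give $\mathbf x$ mass $1/\delta_m$ if its own mark has $K\ge m$ and the sum of all the marks $H$ has fractional part less than $1/m$. Otherwise give it mass zero.

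This functional is homogeneous of order zero. It vanishes as soon as $x$ has a $K$th nearest neighbour. So (2.1) holds, and we may take $S_n$ to be the distance to that neighbour. When $\delta_m=m^{-q}$, (2.4) gives $(T_q)$. Moreover,

$$\mathbb EW_{n,1}^p=\delta_n^{1-p}/n.$$

This equals $1$ for $\delta_m=m^{-q}$ and $p=1+1/q$. It is bounded for every $p$ when $\delta_m=1/\log(em)$.

The fractional parts of $H_1+\dots+H_n$, $n\ge1$, are independent and uniform. So, with probability at least $1/2$, the condition on the sum holds for some $n\in[N,2N)$. Independently, by the Paley–Zygmund inequality, with probability at least $1/12$ there are at least $N\delta_{2N}/2$ indices $i\le N$ with $K_i\ge2N$.

When both events occur, $U_n(L)\ge1/8$ for that $n$ and every $L<1/\delta_N$. By Fatou's lemma, this happens for infinitely many $N$ with probability at least $1/24$. This gives (5.1).

### 5.2. A nearest neighbour functional

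This example proves (i) for $q>1$, and also (iv). Put $a=3\sqrt d$, and let $\kappa$ be the indicator of the union of the cubes

$$Q_j=aje_1+[0,2^{-j/d}]^d,\qquad j\ge1,$$

where $e_1$ is the first coordinate vector. A mark is a sequence $(H_l)_{l\ge0}$ of independent uniform variables on $(0,1)$. Let $\zeta$ be the $d$th power of the distance from $x$ to its nearest neighbour. Give $\mathbf x$ mass $\zeta\mathbf 1\{H_{\lfloor\zeta\rfloor}\le1/\zeta\}$, using its own mark, and mass zero if it has no neighbour. Then (2.1) holds, and (2.4) gives $(T_q)$ for every $q$.

Let $r_1(i)\le r_2(i)$ be the first two neighbour distances of $X_i$ in $\mathcal X_n$. Given the locations, the second moment of $W_{n,i}$ is at most $nr_1(i)^d$. Thus $(M_2)$ will follow from

$$n\,\mathbb E\,r_2(1)^d=O(1).\tag{5.2}$$

To prove (5.2), condition on $X_1=x\in Q_j$. For $n\ge4$, the conditional probability that $r_2(1)>r$ is at most $C\exp(-n\kappa(B_r(x))/4)$. If $r\le\operatorname{diam}Q_j$, then $\kappa(B_r(x))\ge cr^d$. For larger $r$, choose $l\ge0$ with $la\le r<(l+1)a$. The ball then contains $Q_j$ and every $Q_{j'}$ with $|j'-j|\le l-1$. Its measure is therefore at least $2^{l-j-1}$ if $l\le j$, and at least $1-2^{-l}$ if $l>j$. Hence

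$$\mathbb E[r_2(1)^d\mid X_1=x]\le\frac Cn+C\sum_{l=0}^j(l+1)^de^{-n2^{l-j}/8}+Cn\sum_{l\ge2}(l+1)^d2^{-l(n-2)}.$$

Multiply by $n2^{-j}$ and sum over $j$. The first and last terms give bounded contributions. The middle term gives at most

$$C\sum_{l\ge0}(l+1)^d2^{-l}\sum_{j\ge1}n2^{l-j}e^{-n2^{l-j}/8}\le C.$$

This proves (5.2).

Removing $\mathbf X_n$ affects only its own mass and the masses of points whose nearest neighbour is $X_n$. Almost surely, there are at most $C(d)$ such points, by the cone argument of [16]. Conditioning on the locations, and then using exchangeability and (5.2),

$$\mathbb E\Delta_n(1)^2\le Cn\,\mathbb E\Big[r_1(n)^d+\sum_{i<n}r_2(i)^d\mathbf 1\{|X_i-X_n|=r_1(i)\}\Big]\le Cn\,\mathbb E\,r_2(1)^d=O(1).$$

It remains to prove (5.1). Let $N=2^j$, and consider the event that:

- among $X_1,\dots,X_N$, exactly one point lies in $Q_j$, at least one lies in $Q_{j-1}$, and none lies in a later cube than $Q_j$;
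- none of $X_{N+1},\dots,X_{2N}$ lies in $Q_{j-1}$ or a later cube.

Its probability tends to a positive limit as $j\to\infty$. On this event, the point in $Q_j$ has the same nearest neighbour distance $r\in[2,4\sqrt d]$ at all times $n\in[N,2N]$. Its rescaled values $\zeta=nr^d$ lie in $[n,CN]$ and have distinct integer parts. So, with conditional probability at least $1-(1-1/(CN))^N\ge c$, its mass is at least $n$ for some such $n$. Fatou's lemma gives (5.1) with positive probability.

### 5.3. Exceptional times for a homogeneous functional

We now prove (ii) for $q\ge2$. The example for $q=2$ also covers $1<q<2$, since $(T_2)$ implies $(T_q)$ there. The mechanism resembles that of exceptional times in dynamical percolation [6]. The density is arbitrary.

A mark consists of independent uniform variables $\chi$ and $H_{h,l}$, $h\ge1$, $l\ge0$, on $(0,1)$. If $x$ has a $2^h$th nearest neighbour $y$, its *label at level $h$* is $l=\lfloor2^h\chi(y)\rfloor$. It *passes level $h$* if its own variable $H_{h,l}$ is at most $2^{-q}$. If there is no such neighbour, it fails level $h$. Let $J$ be the number of levels passed before the first failure. Give $\mathbf x$ mass zero if $J=0$. Otherwise, give it mass

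$$\begin{cases}g(J):=2^{(q-1)J}/J,&q>2,\\ 2^J\mathbf 1\{\operatorname{card}\mathcal X\le2^{J+1}\},&q=2.\end{cases}$$

This functional is homogeneous of order zero. Take $S_n$ to be the distance to the $2^{J+1}$th nearest neighbour. Given the locations, $P[J\ge j]\le2^{-qj}$. This yields (2.1) and, by (2.4), $(T_q)$.

For $q>2$ and $p=q/(q-1)$, we have $\mathbb EW_{n,1}^p\le\sum_jj^{-p}<\infty$. For $q=2$ and $2^j<n\le2^{j+1}$, the mass is $2^j\mathbf 1\{J=j\}$, whose second moment is at most $1$. So $(M_p)$ holds with $p=p_h(q)$.

Put $N_j=\lfloor g(j)\rfloor$ if $q>2$, and $N_j=2^j$ if $q=2$. We consider only $j$ so large that $N_j\ge2^j$ and $N_{j+1}\ge2N_j$. Write $N=N_j$, and let $Y_j$ count the pairs $(i,n)$ such that
$$N/2<i\le N<n\le2N\quad\text{and}\quad J(\mathbf X_i;\mathcal X_n)\ge j.$$
If $Y_j>0$, then some point has mass at least $N$ at a time $n\in(N,2N]$; for $q>2$ we use here that $g$ is increasing. It is therefore enough to show that almost surely $Y_j>0$ infinitely often.

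Let $\mathcal G$ be the $\sigma$-field generated by all locations and all the variables $\chi$. Given $\mathcal G$, each pair is counted with probability $2^{-qj}$, and pairs with different $i$ behave independently. In particular, the $Y_j$ are conditionally independent, and
$$\mathbb E[Y_j\mid\mathcal G]\ge N^22^{-qj}/2.$$

Fix $i$ and two times $n,n'$. Let $h\le j$ be the highest level at which the labels of $X_i$ at these times agree, with $h=0$ if there is none. Given $\mathcal G$, both pairs are counted with probability at most $2^{-2qj+qh}$.

For $n<n'$, the $2^h$th neighbour is unchanged only if no new point is among the $2^h$ nearest at time $n'$. By exchangeability, this has probability at most

$$\Big(\frac{n-1}{n'-1}\Big)^{2^h}\le\exp\Big(-\frac{2^h(n'-n)}{2N}\Big).$$

Distinct neighbours give the same label with probability $2^{-h}$. Since $2^h\le N$, for each $(i,n)$ the expected number of $n'$ with the same level-$h$ label is $O(N2^{-h})$. Consequently,

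$$\mathbb E\operatorname{Var}(Y_j\mid\mathcal G)\le CN^3\sum_{h=0}^j2^{-h}2^{-2qj+qh}\le CN^32^{-2qj}2^{(q-1)j}.$$

Put $\Theta_j=\mathbb E[Y_j^2\mid\mathcal G]/\mathbb E[Y_j\mid\mathcal G]^2$. Then $P[Y_j>0\mid\mathcal G]\ge1/\Theta_j$, and
$$\mathbb E\Theta_j\le1+C2^{(q-1)j}/N\le Cj.$$
By Fatou's lemma, $\liminf_m(\log m)^{-1}\sum_{j\le m}\Theta_j/j^2$ is almost surely finite. The Cauchy–Schwarz inequality gives

$$\Big(\sum_{j\le m}\frac1j\Big)^2\le\Big(\sum_{j\le m}\frac1{\Theta_j}\Big)\Big(\sum_{j\le m}\frac{\Theta_j}{j^2}\Big),$$

so $\sum_j1/\Theta_j=\infty$ almost surely. The second Borel–Cantelli lemma, applied conditionally on $\mathcal G$, completes the proof of Theorem 2.4. □

## 6. Applications of the general theory

In this section, points are unmarked and $\lambda(n)=n$.

### 6.1. Nearest neighbour estimation of entropy

Fix $k\ge1$. Let $D_{n,i}$ be $n^{1/d}$ times the distance from $X_i$ to its $k$th nearest neighbour in $\mathcal X_n$. Let $D$ be the distance from the origin to its $k$th nearest neighbour in $\mathcal H_1$.

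**Theorem 6.1.** *Let $\phi:(0,\infty)\to\mathbb R$ be measurable, with $|\phi(t)|\le C(t^\alpha+t^{-\beta})$ for some $\alpha,\beta\in[0,d)$. If $\alpha>0$, suppose that $\mathbb E|X_1|^r<\infty$ for some $r>\alpha d/(d-\alpha)$. If $\beta>0$, suppose that $\kappa$ is bounded. Then, almost surely,*

$$n^{-1}\sum_{i=1}^n\phi(D_{n,i})\to\int_{\{\kappa>0\}}\mathbb E\,\phi(\kappa(x)^{-1/d}D)\,\kappa(x)\,dx.$$

**Proof.** Treating positive and negative parts separately, we may assume that $\phi\ge0$. Take $\Omega_\lambda=\Omega=\mathbb R^d$. Under the stated assumptions, Penrose and Yukich show that $\mathbb ED_{n,1}^{\alpha p}$ and $\mathbb ED_{n,1}^{-\beta p}$ are bounded for some $p>1$; see the proofs of Theorems 2 and 3 in the arXiv version of [14].

Let $S$ be the unscaled $k$th neighbour distance, and let $N=2^{\lfloor\log_2n\rfloor}$. Put
$$w_n=C'\big((N^{1/d}S)^\alpha+(N^{1/d}S)^{-\beta}\big)$$
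when $0<S<\infty$, and $w_n=0$ otherwise. For large $C'$, the pair $(w_n,S)$ is a blockwise constant local majorant satisfying $(M_p)$. By (2.4), it satisfies $(T_q)$ for every $q$. Choose $q$ with $p_h(q)<p$, and apply Theorem 2.2(ii). □

For powers $\phi(t)=t^\alpha$ or $t^{-\beta}$, this upgrades the $L^1$ laws in Theorems 2 and 3 of [14] to almost sure convergence, under the same hypotheses. These are the laws underlying the nearest neighbour estimators of Rényi entropy. The strong law in [14] requires a positive exponent, and a density bounded away from zero and infinity on a finite union of bounded convex sets.

For $\phi=\log$, we obtain strong consistency of the Kozachenko–Leonenko estimator whenever $\kappa$ is bounded and has a finite moment of some positive order. This complements [2], where the density may be unbounded but its support must be bounded.

### 6.2. Voronoi estimation of a set

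Let $\kappa$ be a density on $\Omega=(0,1)^d$, and let $A\subseteq\Omega$ be Borel. Let $A_n$ be the union of the Voronoi cells, within $\Omega$, of the sample points lying in $A$. Theorem 5.1 of [12] shows that the volume $|A\triangle A_n|$ tends to zero almost surely if $\kappa$ is bounded away from zero.

**Theorem 6.2.** *Suppose that $\kappa>0$ almost everywhere on $\Omega$. For each Borel $A\subseteq\Omega$ and $\varepsilon>0$, there is $c>0$ such that $P[|A\triangle A_n|>\varepsilon]\le e^{-cn}$ for all large $n$.*

**Proof.** Let $\xi$ be Lebesgue measure on the Voronoi cell, and take $\Omega_\lambda=\Omega$. As computed in Section 5.1 of [12], A2 and (2.1) hold, $\mathbb E\xi_\infty(x;\mathcal H_a)=1/a$, and $n^{-1}G_n(\mathbf 1_A)=|A\triangle A_n|$. These facts use no lower bound on $\kappa$. Now $I(1)=1=n^{-1}\nu_n(\Omega)$, so $Z_n=0$, and (2.3) gives the result. □

The hypothesis is necessary. If $A=\{x\in\Omega:\kappa(x)=0\}$ has positive volume, then $A_n$ is almost surely empty.
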